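\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CL}{\operatorname{CL}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\calG}{\mathcal G}
\newcommand{\calC}{\mathcal C}
\newcommand{\calM}{\mathcal M}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\usepackage{hyperref}
\title{Conjugator length in finite extensions of a finitely presented group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a finitely presented group with linear conjugator length whose extensions of index two realize all time functions of non-deterministic Turing machines, up to a linear summand, as conjugator length functions. In particular, finitely presented groups have no gap between linear and quadratic conjugator length, and all Dehn functions occur as conjugator length functions in one commensurability class. We also determine exactly which functions are conjugator length functions of groups quasi-isometric to the Baumslag--Solitar group $\BS(2,3)$. They include $n^\alpha$ for every rational $\alpha\ge 1$.
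\end{abstract}

\section{Introduction}

The conjugator length function measures the difficulty of the conjugacy problem in a group, much as the Dehn function does for the word problem. Goffer, Mihaila, and Osin \cite{GMO} recently considered two questions about it:
\begin{itemize}
\item[(a)] Which functions occur?
\item[(b)] How much can the function change within a commensurability class or a quasi-isometry class?
\end{itemize}
They answered both for finitely generated groups, using infinite presentations. The subject of this paper is the same pair of questions for finitely presented groups.

We first fix the terminology. Let $G$ be a finitely generated group, and let $|g|$ denote the word length of $g\in G$ with respect to a finite generating set.

\begin{defn}
For conjugate $g,h\in G$, put $c(g,h)=\min\{|x| \mid x^{-1}gx=h\}$. The \emph{conjugator length function} $\CL_G(n)$ is the maximum of $c(g,h)$ over conjugate pairs with $|g|+|h|\le n$.
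\end{defn}

As in \cite{GMO}, we write $f\preccurlyeq g$ if $f(n)\le Cg(Dn)$ for some $C,D\in\NN$ and all $n\in\NN=\{1,2,\ldots\}$, and $f\sim g$ if $f\preccurlyeq g\preccurlyeq f$. Up to $\sim$, the function $\CL_G$ does not depend on the generating set. We refer to \cite{BRS} for a survey.

For finitely generated groups, every non-decreasing function $f\succcurlyeq n$ occurs \cite{GMO,Van}, and any two such functions occur for a pair of commensurable groups \cite{GMO}. Less is known for finitely presented groups. Bridson and Riley \cite{BR} realized $n^\alpha$ for a dense set of exponents in $[2,\infty)$, and Der\'e and Vandermeersch \cite{DV} realized all rational $\alpha\ge2$ by nilpotent groups. The most general result is due to Gillis and Wagner \cite{GW}. For every $S$-machine with time function $T$, they constructed a finitely presented group $G$ such that $T\preccurlyeq \CL_G\preccurlyeq n^2+T$, and they deduced that all Dehn functions occur. They asked whether a finitely presented group can have conjugator length strictly between $n$ and $n^2$ \cite[Problem~$1'$]{GW}. Bridson, Riley, and Sale asked whether a dense set of exponents in $[1,2]$ occurs \cite[Open Problem~5.1]{BRS}.

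As for question (b), Collins and Miller \cite{CM} proved that solvability of the conjugacy problem is not preserved by extensions of index two. It is shown in \cite{DV} that quasi-isometric nilpotent groups can have conjugator length functions of different polynomial degrees.

Our first theorem addresses (a) and (b) together. Let $M$ be a non-deterministic multi-tape Turing machine with input alphabet $\{0,1\}$. For an accepted word $w$, let $t_M(w)$ be the length of a shortest accepting computation. The \emph{time function} $T_M(n)$ is the maximum of $t_M(w)$ over accepted words of length at most $n$. Throughout the paper, the maximum of the empty set is $0$ and logarithms are to base $2$.

\begin{thm}\label{Thm:main1}
There exists a finitely presented group $B$ with $\CL_B(n)\sim n$ and with the following property. For every non-deterministic Turing machine $M$, there is a torsion-free group $G$ that contains $B$ as a subgroup of index two and satisfies
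$$\CL_G(n)\sim n+T_M(n).$$
\end{thm}

Thus no quadratic summand is needed, and all the groups share one subgroup of index two. We say that a real number is \emph{computable in time} (respectively, \emph{space}) $h(m)$ if a rational approximation within $2^{-m}$ can be found within that bound.

\begin{cor}\label{Cor:main}
Each of the following functions is equivalent to the conjugator length function of an extension of $B$ of index two.
\begin{enumerate}
\item[(a)] The function $n+\delta(n)$, where $\delta$ is the Dehn function of any finitely presented group.
\item[(b)] Any non-decreasing $f(n)\ge n$ such that $\log f(n)$ can be computed up to a bounded error, from $n$ written in unary, in time $O(f(n))$.
\item[(c)] The function $n^\alpha$, for any real $\alpha\ge1$ computable in time $O(2^{2^m})$.
\end{enumerate}
\end{cor}

Part (c) includes all algebraic $\alpha\ge 1$ and answers the two questions from \cite{BRS,GW} quoted above. We do not obtain a description of the conjugator length functions of all finitely presented groups. However, up to a polynomial, Theorem~\ref{Thm:main1} accounts for all groups with word problem in NP (see Remark~\ref{Rem:NP}).

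For one classical quasi-isometry class, we do obtain a complete description. Recall that $\BS(2,3)=\langle a,t\mid t^{-1}a^2t=a^3\rangle$, and that a \emph{generalized Baumslag--Solitar group} is the fundamental group of a finite graph of infinite cyclic groups. Let $\NN_0=\NN\cup\{0\}$.

\begin{defn}\label{Def:CS}
A \emph{counter system} $\Gamma$ with $k\ge1$ counters consists of a finite set $Q$ of states and finitely many rules $(q,m,m',I,q')$, where $q,q'\in Q$, $m,m'\in\NN_0^k$, and $I\subseteq\{1,\ldots,k\}$. We identify $\Gamma$ with an undirected graph on $Q\times\NN_0^k$. In this graph, a rule joins $(q,c+m)$ to $(q',c+m')$ for every $c\in\NN_0^k$ such that $c_i=0$ for all $i\in I$. Let $\|(q,c)\|=c_1+\cdots+c_k$. The \emph{diameter function} of $\Gamma$ is
\begin{equation}\label{Eq:D}
D_\Gamma(n)=n+\max\{d(u,u')\mid \|u\|,\|u'\|\le n,\ d(u,u')<\infty\}.
\end{equation}
\end{defn}

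\begin{thm}\label{Thm:main2}
For a function $f\colon\NN\to\NN_0$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] $f\sim\CL_G$ for some finitely generated group $G$ quasi-isometric to $\BS(2,3)$.
\item[(b)] $f\sim D_\Gamma$ for some counter system $\Gamma$.
\end{enumerate}
\end{thm}

This class of functions is large, and the familiar growth rates again occur among finite extensions of one group.

\begin{thm}\label{Thm:main3}
There exists a generalized Baumslag--Solitar group $B'$, quasi-isometric to $\BS(2,3)$, with $\CL_{B'}(n)\sim n$ and with the following property. Let $f(n)\ge n$ be a non-decreasing function such that $\log f(2^j)$ can be computed up to a bounded error, from $j$ written in binary, in space $o(\log f(2^j))$. Then $f\sim\CL_G$ for some finite extension $G$ of $B'$.
\end{thm}

The hypothesis holds for $n^\alpha$ whenever $\alpha\ge1$ is computable in space $o(2^m)$. It also holds for $n\log n$, $n\log\log n$, $2^{\sqrt n}$, and towers of exponentials.

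All our groups are fundamental groups of graphs of virtually abelian groups in which the edge groups have finite index. We show that the conjugator length function of such a group, when the vertex groups are exponentially distorted, is the diameter function of an explicit graph of conjugacy classes. We then build a machine into this graph in such a way that it acts only on elements lying outside a subgroup of finite index. Inside that subgroup, additional edges provide short conjugators, and a change of generators removes the machine from the presentation.

Several ingredients come from earlier work. The relation between conjugacy of elliptic elements in generalized Baumslag--Solitar groups and addition of vectors of prime exponents is well known; see \cite{Wei,ACK}. Beeker \cite{Bee} solved the conjugacy problem for hyperbolic elements in graphs of free abelian groups, whereas the problem for elliptic elements can be unsolvable \cite{BMV}. Our Lemma~\ref{Lem:tree} is a quantitative relative of Beeker's result; for generalized Baumslag--Solitar groups, compare \cite[Appendix~A]{Gil}. Encoding stacks by affine maps goes back to the modular machines of Aanderaa and Cohen \cite{AC}, and recording the history of a computation goes back to Bennett \cite{Ben}.

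Section~\ref{sec:prel} contains the necessary background. The general results on graphs of groups are obtained in Section~\ref{sec:adm}. We prove Theorem~\ref{Thm:main1} in Section~\ref{sec:main1}, Theorem~\ref{Thm:main2} in Section~\ref{sec:main2}, and Theorem~\ref{Thm:main3} in Section~\ref{sec:main3}.

\section{Preliminaries}\label{sec:prel}

The letter $C$ denotes a constant that may change from one occurrence to the next. It may depend on the group, graph, or machine under consideration, but not on individual elements or vertices. For $v\in\ZZ^d$, we write $|v|_\infty$ for the largest absolute value of a coordinate.

\paragraph{2.1. Normed graphs.} A \emph{normed graph} is a graph $\Lambda$ together with a non-negative function $\|\cdot\|$ on its vertices, such that only finitely many vertices have norm below any given bound. We define $D_\Lambda$ by formula (\ref{Eq:D}). Two norms are \emph{comparable} if each is bounded by a linear function of the other; comparable norms give equivalent diameter functions. We call $\Lambda$ \emph{linear} if $D_\Lambda(n)\sim n$, that is, if
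$$d(u,u')\le C(\|u\|+\|u'\|+1)$$
whenever $u$ and $u'$ lie in the same component.

Let $S$ be a set of vertices of $\Lambda$. The \emph{double of $\Lambda$ along $S$} is obtained from two copies of $\Lambda$ by joining the two copies of each vertex of $S$ by an edge. Put
$$\rho_S(n)=\max\{d(u,S)\mid \|u\|\le n,\ d(u,S)<\infty\}.$$

\begin{lem}\label{Lem:double}
If $\Lambda$ is linear, then the diameter function of its double along $S$ is equivalent to $n+\rho_S(n)$.
\end{lem}

\begin{proof}
The distance between the two copies of a vertex $u$ is $2d(u,S)+1$. This gives the lower bound. Conversely, suppose that a copy of $u$ is connected to a copy of $u'$. Then $u$ and $u'$ are connected in $\Lambda$. The distance between the copies is $d(u,u')$ if they lie on the same side. Otherwise $d(u,S)<\infty$, and the distance is at most $2d(u,S)+1+d(u,u')$.
\end{proof}

\paragraph{2.2. Graphs of groups.} We use Bass--Serre theory as in \cite{Ser}. All graphs of groups are finite and connected. The group at a vertex $q$ is denoted by $G_q$. An edge $e$ from $q$ to $q'$ carries a group $G_e$ and monomorphisms $\alpha_e\colon G_e\to G_q$ and $\omega_e\colon G_e\to G_{q'}$. In the fundamental group $G$, we have $t_e^{-1}\alpha_e(v)t_e=\omega_e(v)$ for $v\in G_e$, where $t_e=1$ if $e$ belongs to a chosen maximal tree. We denote the Bass--Serre tree by $\mathcal T$, and its standard vertex with stabilizer $G_q$ by $\tilde q$. One of these vertices, denoted by $o$, serves as a base point.

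\begin{lem}\label{Lem:kernel}
Suppose that all vertex groups are copies of an abelian group $V$. Let $\zeta\colon V\to\ZZ/P$ be an epimorphism with kernel $V_0$ such that $\zeta\alpha_e=\zeta\omega_e$ for all $e$. Extend $\zeta$ to $G$ by putting $\zeta(t_e)=0$. Then $\ker\zeta$ is the fundamental group of the following graph of groups. It has the same vertices, with vertex groups $V_0$. Each edge $e$ is replaced by $[\ZZ/P:\zeta\alpha_e(G_e)]$ parallel edges, each carrying the group $\ker(\zeta\alpha_e)$ and the restrictions of $\alpha_e$ and $\omega_e$.
\end{lem}

\begin{proof}
Consider the action of $K=\ker\zeta$ on $\mathcal T$. Since $\zeta$ is surjective on vertex groups, each $G$-orbit of vertices is a single $K$-orbit. Let $\tilde e$ be the standard edge joining $\tilde q$ to $t_e\tilde q'$. Its $G$-orbit splits into $[\ZZ/P:\zeta\alpha_e(G_e)]$ orbits of $K$, which are represented by edges $w\tilde e$ with $w\in G_q$. Choose $w'\in G_{q'}$ with $\zeta(w')=\zeta(w)$. Then $w\tilde e$ joins $\tilde q$ to $k\tilde q'$, where $k=wt_e(w')^{-1}\in K$. As $V$ is abelian, $k$ induces the same map on $\alpha_e(G_e)$ as $t_e$ does.
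\end{proof}

\paragraph{2.3. Known results.} We will use the following facts.

\begin{lem}\label{Lem:known}
\begin{enumerate}
\item[(a)] \cite{GS} Fix $d$. If a system of $d$ linear equations in $d$ unknowns has an integer solution, and all its coefficients and constant terms are integers of absolute value at most $R$, then it has an integer solution of size at most $(R+2)^C$.
\item[(b)] \cite{LMR} For $d\ge3$, the word length of $\gamma\in SL_d(\ZZ)$ is at most $C\log(2+\max|\gamma_{ij}|)$.
\item[(c)] \cite[Proposition 6.1]{GMO} If $G$ is finitely generated and its center has infinite index, then $n\preccurlyeq\CL_G(n)$.
\item[(d)] \cite[Theorem 0.1]{Why} A generalized Baumslag--Solitar group satisfies exactly one of the following conditions: it is virtually $F\times\ZZ$ with $F$ free; it is a solvable Baumslag--Solitar group that is not virtually abelian; it is quasi-isometric to $\BS(2,3)$.
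\item[(e)] \cite[Theorem 2]{MSW} A finitely generated group quasi-isometric to $\BS(2,3)$ is the fundamental group of a finite graph of groups whose vertex and edge groups are all two-ended.
\end{enumerate}
\end{lem}

\section{Admissible graphs of groups}\label{sec:adm}

\paragraph{3.1. Reduction to the conjugacy graph.} For $v\in G_q$, we denote by $|v|_q$ the length of $v$ with respect to a fixed finite generating set of $G_q$. As before, $|v|$ is its length in $G$.

\begin{defn}[\bf Admissible graphs of groups]
A graph of groups $\calG$ is \emph{admissible} if its vertex groups are infinite, finitely generated, and virtually abelian, its edge groups have finite index in the adjacent vertex groups, and the following condition holds.
\begin{itemize}
\item[($\dag$)] \emph{For all $q$ and all $v\in G_q$, we have $|v|\le C\log(2+|v|_q)$.}
\end{itemize}
\end{defn}

In this situation, $G$ is finitely presented, $\mathcal T$ is locally finite, and all vertex stabilizers are commensurable in $G$. In particular, it suffices to verify ($\dag$) on a finite index subgroup of one vertex group.

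The reverse inequality always holds:
\begin{equation}\label{Eq:exp}
|v|_q\le C^{|v|}.
\end{equation}
Indeed, write $v$ as a loop in the graph of groups with at most $C|v|$ edges and with vertex elements of total length at most $C|v|$. By the normal form theorem, the edges can be removed by successive pinches. Each pinch multiplies the total length of the vertex elements by at most a constant, because subgroups of finite index are undistorted.

\begin{defn}[\bf Conjugacy graph]
The vertices of the \emph{conjugacy graph} $\calC$ of $\calG$ are the pairs $(q,[v])$, where $[v]$ is a conjugacy class of $G_q$. For every edge $e$ from $q$ to $q'$ and every $v\in G_e$, we join $(q,[\alpha_e(v)])$ to $(q',[\omega_e(v)])$. The norm of $(q,[v])$ is $\log(2+|v|_q)$, where $v$ is a shortest element of its class.
\end{defn}

\begin{lem}\label{Lem:dist}
For $v\in G_q$ and $v'\in G_{q'}$, the distance from $(q,[v])$ to $(q',[v'])$ in $\calC$ equals
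$$\inf\{d(\tilde q,x\tilde q')\mid x\in G,\ x^{-1}vx=v'\}.$$
\end{lem}

\begin{proof}
Send each vertex $y\tilde p$ of the subtree $\operatorname{Fix}(v)\subseteq\mathcal T$ to $(p,[y^{-1}vy])$. The edges of $\operatorname{Fix}(v)$ at $y\tilde p$ correspond to the cosets $gH$, where $H\le G_p$ is the image of an adjacent edge group, $g\in G_p$, and $(yg)^{-1}v(yg)\in H$. Hence our map sends edges to edges, and every path in $\calC$ starting at $(q,[v])$ lifts to a path starting at $\tilde q$. The preimage of $(q',[v'])$ is exactly the set of vertices $x\tilde q'$ with $x^{-1}vx=v'$.
\end{proof}

The next lemma shows that the length of a conjugator is controlled by its displacement in the tree.

\begin{lem}\label{Lem:tree}
Let $\calG$ be admissible. If $x^{-1}gx=h$, then
$$c(g,h)\le C\big(|g|+|h|+d(o,xo)+1\big).$$
\end{lem}

\begin{proof}
Put $N=|g|+|h|+d(o,xo)+1$, and let $A\cong\ZZ^d$ be a subgroup of finite index in the stabilizer of $o$. The action on $\mathcal T$ is cocompact and $\mathcal T$ is locally finite. Hence every vertex at distance $\ell$ from $o$ has the form $y\tilde q$ with $|y|\le C(\ell+1)$. Applying this to $x^{-1}o$, we obtain
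$$x=ax',\qquad a\in A,\quad |x'|\le CN.$$

The subgroup $A$ is commensurated. Therefore there is $m_0\in\NN$ such that, for every generator $s^{\pm1}$ of $G$, the map $b\mapsto s^{\mp1}b^{m_0}s^{\pm1}$ is an endomorphism of $A$. Put $m=m_0^{|g|}$. Composing these endomorphisms, we see that $b\mapsto g^{-1}b^mg$ is an endomorphism of $A$, given by an integer matrix $L$ with entries of absolute value at most $C^N$.

Write $a=b^ma_1$, where $b,a_1\in A$ and $|a_1|_\infty<m$. By ($\dag$), we have $|a_1|\le CN$. Hence $h_1=(a_1x')h(a_1x')^{-1}$ has length at most $CN$, and $b^{-m}gb^m=h_1$.

In particular, $w=g^{-1}h_1=(g^{-1}b^{-m}g)b^m$ lies in $A$, and $|w|_\infty\le C^N$ by (\ref{Eq:exp}). For $b'\in A$, the equality $(b')^{-m}g(b')^m=h_1$ is equivalent to the linear system
$$(mI-L)b'=w.$$
This system has the solution $b$. By Lemma~\ref{Lem:known}(a), it has a solution $b'$ with $|b'|_\infty\le C^N$. Using ($\dag$) again, we get $|(b')^m|\le CN$. Thus $(b')^ma_1x'$ conjugates $g$ to $h$ and has length at most $CN$.
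\end{proof}

\begin{prop}\label{Prop:CL}
If $G$ is the fundamental group of an admissible graph of groups with conjugacy graph $\calC$, then $\CL_G\sim D_\calC$.
\end{prop}

\begin{proof}
We start with the upper bound. Let $x^{-1}gx=h$ and $|g|+|h|\le n$. Then $g$ and $h$ move $o$ by at most $Cn$.

Suppose that $g$ is hyperbolic. The axes of $g$ and $h$ pass within $Cn$ of $o$, the translation length of $g$ is at most $Cn$, and $x$ maps the axis of $h$ onto that of $g$. Replacing $x$ by $g^kx$ for a suitable $k$, we may assume that $d(o,xo)\le Cn$. By Lemma~\ref{Lem:tree}, $c(g,h)\le Cn$.

Suppose that $g$ is elliptic. Then $g$ and $h$ fix vertices within $Cn$ of $o$. Therefore they are conjugate, by elements of length at most $Cn$, to some $v\in G_q$ and $v'\in G_{q'}$. By (\ref{Eq:exp}), the corresponding vertices of $\calC$ have norm at most $Cn$. Lemmas~\ref{Lem:dist} and~\ref{Lem:tree} give $c(v,v')\le CD_\calC(Cn)$, and the same bound follows for $c(g,h)$.

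For the lower bound, take two connected vertices of $\calC$ of norm at most $n$. By ($\dag$), they have representatives $v$ and $v'$ of length at most $Cn$ in $G$. By Lemma~\ref{Lem:dist}, these are conjugate, and the distance between the vertices is at most $C(c(v,v')+1)$. Hence $D_\calC(n)\preccurlyeq n+\CL_G(n)$. Finally, $G$ has a distorted subgroup by ($\dag$), so it is not virtually abelian. Thus $n\preccurlyeq\CL_G(n)$ by Lemma~\ref{Lem:known}(c).
\end{proof}

\paragraph{3.2. Standard graphs of groups.} Let $\Pi$ be a finite set of primes containing $2$, and let $d=1$ or $d\ge3$. By a \emph{$\Pi$-matrix} we mean an integer $d\times d$ matrix whose determinant is non-zero and has no prime divisors outside $\Pi$. Let $\calM$ be the finite set consisting of the elementary matrices $I\pm E_{ij}$, $i\ne j$, and the matrices $\operatorname{diag}(p,1,\ldots,1)$, $p\in\Pi\cup\{-1\}$. By the Smith normal form, every $\Pi$-matrix is a product of elements of $\calM$.

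\begin{lem}\label{Lem:linear}
Let $Q$ be a finite set and $q_*\in Q$. Let $\Lambda$ be a graph on $Q\times\ZZ^d$ with the norm $\log(2+|v|_\infty)$. Suppose that every edge of $\Lambda$ joins $(q,\alpha v)$ to $(q',\omega v)$ for some $v\in\ZZ^d$ and some $\Pi$-matrices $\alpha$, $\omega$. Suppose also that, for all $v\in\ZZ^d$, the graph contains edges joining
\begin{enumerate}
\item[(a)] $(q,v)$ to $(q',v)$, for all distinct $q,q'\in Q$;
\item[(b)] $(q_*,v)$ to $(q_*,\mu v)$, for all $\mu\in\calM$.
\end{enumerate}
Then $\Lambda$ is linear.
\end{lem}

\begin{proof}
The vertices with $v=0$ form a finite component. For $v\ne0$, let $\gcd(v)$ be the greatest common divisor of the coordinates, and let $\iota(v)$ be its largest divisor coprime to all $p\in\Pi$. The number $\iota(v)$ generates the same ideal of $\ZZ[1/p\mid p\in\Pi]$ as the coordinates of $v$. Since $\Pi$-matrices are invertible over this ring, $\iota$ is constant on components.

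It remains to join $(q,v)$ to $(q_*,\iota(v)e_1)$ by a path of length at most $C\log(2+|v|_\infty)$. First we pass to $(q_*,v)$. If $d\ge3$, then $d-1$ applications of the B\'ezout identity give $\gamma\in SL_d(\ZZ)$ such that $\gamma v=\gcd(v)e_1$, with entries polynomially bounded in $|v|_\infty$. By Lemma~\ref{Lem:known}(b), we reach $(q_*,\gcd(v)e_1)$ in the required number of steps. If $d=1$, this takes at most one step. Finally, we divide by primes from $\Pi$ at most $\log\gcd(v)$ times.
\end{proof}

\begin{defn}[\bf Standard graphs of groups]
A graph of groups is \emph{standard of type $(d,\Pi)$} if the following conditions hold.
\begin{enumerate}
\item[(S1)] All vertex and edge groups are $\ZZ^d$, and all edge maps are $\Pi$-matrices.
\item[(S2)] Any two distinct vertices are joined by an edge with $\alpha_e=\omega_e=\id$.
\item[(S3)] There is a vertex at which, for every $\mu\in\calM$, there is a loop with $\alpha_e=\id$ and $\omega_e=\mu$.
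\end{enumerate}
\end{defn}

The fundamental group of a standard graph retains no information about the edge maps.

\begin{prop}\label{Prop:standard}
Let $\calG$ be standard of type $(d,\Pi)$, and let $b$ be the first Betti number of its underlying graph. Then $\calG$ is admissible, its conjugacy graph is linear, and its fundamental group is isomorphic to
$$
B(d,\Pi,b)=\Big\langle\, \ZZ^d,\ t_\mu\ (\mu\in\calM),\ s_1,\ldots,s_{b-|\calM|}\ \Big|\ t_\mu^{-1}vt_\mu=\mu v,\ [s_j,v]=1\ \ (v\in\ZZ^d)\Big\rangle .
$$
In particular, this group has linear conjugator length function.
\end{prop}

\begin{proof}
Choose a maximal tree consisting of edges provided by (S2). It identifies all vertex groups with one copy of $\ZZ^d$. The loops provided by (S3) give the generators $t_\mu$. Let $e$ be any of the remaining $b-|\calM|$ edges. Since $\alpha_e$ and $\omega_e$ are products of elements of $\calM$, there are words $X$ and $Y$ in the letters $t_\mu$ such that $X^{-1}vX=\alpha_e(v)$ and $Y^{-1}vY=\omega_e(v)$ for all $v$. Replace the generator $t_e$ by $s=Xt_eY^{-1}$. The relations of $e$ become $[s,v]=1$, which gives the stated presentation.

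The element $e_1$ is conjugate to its square and to each $e_i$, so ($\dag$) holds. The remaining claims follow from Lemma~\ref{Lem:linear} and Proposition~\ref{Prop:CL}.
\end{proof}

\section{Proof of Theorem \ref{Thm:main1}}\label{sec:main1}

\paragraph{4.1. A universal stack program.} We use the standard universal simulation of non-deterministic machines with linear overhead, which goes back to \cite{BGW}. There is a non-deterministic Turing machine $U$ with the following property. Every machine $M$ has a binary code $\langle M\rangle$ such that $U$ accepts the pair $(\langle M\rangle,w)$ if and only if $M$ accepts $w$. In that case,
$$t_M(w)\le t_U(\langle M\rangle,w)\le C\big(t_M(w)+|w|+1\big),$$
where $C$ depends on $M$. We recall how $U$ works. It guesses and writes down a sequence of commands. It checks that they are commands of $M$ and that their states form a path from the initial state to an accepting one. It then replays the sequence once for each tape of $M$, using the same work tape every time, to check that the commands read the correct symbols.

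A \emph{stack program} has a finite set $Q$ of states, one \emph{counter} with values in $\NN_0$, and stacks numbered $1,\ldots,h$, each holding an infinite binary sequence. An instruction passes from one given state to another. It pops prescribed finite words from the stacks, pushes prescribed finite words, and may decrease the counter by $1$. It is applicable only if the words to be popped are on top of the stacks and the counter remains non-negative.

For $w=w_1\ldots w_n$, put $\widehat w=1w_11w_2\ldots1w_n0$. We define a program $\mathcal P_M$, with initial state $q_0$ and accepting state $q_a$, as follows. No instruction enters $q_0$. The only instruction leaving $q_0$ pushes $\widehat{\langle M\rangle}$ onto stack $2$ and an end marker onto each of the stacks $3,\ldots,h$. These last stacks represent the tapes of $U$, two stacks for each tape, and the program never reads below the markers. Next, the program transfers $\langle M\rangle$ to the first tape. It then pops a word of the form $\widehat w$ from stack $1$ and transfers $w$ to the second tape, decreasing the counter once for every letter of $w$. Finally, it simulates $U$, using a bounded number of instructions for each step.

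The following properties are immediate from the construction.
\begin{enumerate}
\item[(P1)] The set $Q$, the number $h\ge3$, and the list of instructions do not depend on $M$, except for one word pushed by the first instruction.
\item[(P2)] Start $\mathcal P_M$ at $q_0$ with counter value $N$ and arbitrary stacks. It can reach $q_a$ if and only if stack $1$ begins with $\widehat w$ for a word $w$ that is accepted by $M$ and has $|w|\le N$. In that case, the length $t$ of a shortest run to $q_a$ satisfies $t_M(w)\le t\le C(t_M(w)+|w|+1)$.
\end{enumerate}

\paragraph{4.2. Encoding the program by linear maps.} Put $d=h+3$ and $\Pi=\{2,3,5,7\}$. Let
$$
V=\{(y,x_0,x_1,\ldots,x_h,z)\in\ZZ^d\mid y\equiv z \bmod 2\},
$$
and let $\zeta\colon V\to\ZZ/2$ be the reduction of $z$. We fix an identification of $V_0=\ker\zeta$ with $\ZZ^d$. Elements of $V\setminus V_0$ are called \emph{odd}.

An odd vector encodes the following data. Its coordinate $y$ is non-zero, and we call the exponents of $3$, $5$, and $7$ in $y$ the \emph{fuel}, the \emph{clock}, and the \emph{counter}, respectively. Its coordinate $z$ is a $2$-adic unit, and we call the sequence of digits of the $2$-adic integer $x_i/z$ \emph{stack $i$}. The least significant digit is on top. Stack $0$ will record the history of the computation.

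For $p\in\{3,5,7\}$, let $\mu_p$ be the endomorphism of $V$ that multiplies $y$ by $p$. For $0\le i\le h$ and $c\in\{0,1\}$, let $\pi_{i,c}$ be the endomorphism that replaces $x_i$ by $2x_i+cz$. These maps are injective, preserve $\zeta$, and restrict to $\Pi$-matrices on $V_0$. On odd vectors, $\mu_p$ increases one of the three exponents by $1$, and $\pi_{i,c}$ pushes $c$ onto stack $i$. An odd vector lies in $\mu_p(V)$ exactly when that exponent is positive. It lies in $\pi_{i,c}(V)$ exactly when stack $i$ begins with $c$.

A \emph{rule} is a quadruple $(q,\alpha,\omega,q')$, where $q,q'\in Q$ and $\alpha$, $\omega$ are compositions of the above maps. It gives an edge from $(q,\alpha v)$ to $(q',\omega v)$ for every odd $v$. By the previous paragraph, such an edge performs the pops and decrements specified by $\alpha$, followed by the pushes and increments specified by $\omega$.

Label the instructions of $\mathcal P_M$ by distinct binary words of equal length. Let $\Lambda$ be the graph on $Q\times(V\setminus V_0)$, with the norm $\log(2+|v|_\infty)$, whose edges are given by the following rules.
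\begin{itemize}
\item The \emph{idle rule} $(q_0,\id,\mu_3,q_0)$ increases the fuel by $1$.
\item For each instruction of $\mathcal P_M$, a \emph{working rule} performs this instruction, decreases the fuel by $1$, increases the clock by $1$, and pushes the label of the instruction onto stack $0$.
\end{itemize}
Distances in $\Lambda$ ignore the directions of edges. Let $S$ be the set of vertices with state $q_a$.

\begin{lem}\label{Lem:Lambda}
The graph $\Lambda$ is linear, and $n+\rho_S(n)\sim n+T_M(n)$.
\end{lem}

\begin{proof}
Note first that the sum of the fuel, the clock, and the counter of a vertex $u$ is at most $\|u\|$.

At most one working edge ends at any given vertex. Indeed, the top of stack $0$ determines the rule, and $\omega$ is injective. Moreover, the clock increases along working edges. Therefore these edges form a disjoint union of rooted trees, directed away from the roots. Let $r(u)$ be the root of the tree containing $u$. The depth of $u$ in this tree is at most the clock of $u$. Each working edge decreases the fuel by $1$ and the counter by at most $1$. Hence the fuel and the counter of $r(u)$ are at most $\|u\|$. The depth of the whole tree is at most the fuel of its root.

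Every vertex with state $q_0$ is a root, and the idle edges divide these vertices into rays. Each ray starts at a vertex with fuel $0$, and the stacks and the counter are constant along it. Thus a component of $\Lambda$ is either a single tree, or a ray with a tree attached at each vertex. Define the \emph{base} of the component to be the root in the first case and the origin of the ray in the second. Every vertex $u$ lies within $2\|u\|$ of its base $u_0$. This shows that $\Lambda$ is linear.

Suppose now that $\|u\|\le n$ and $d(u,S)<\infty$. If the component of $u$ is a single tree, then $d(u_0,S)\le n$. Otherwise, let $t$ be the length of a shortest accepting run of $\mathcal P_M$ from the stacks and the counter of $u_0$. The tree attached at the vertex of the ray with fuel $\varphi$ consists of all runs of length at most $\varphi$. Therefore $d(u_0,S)=2t$. The counter of $u_0$ is at most $n$, so (P2) gives $t\le C(T_M(n)+n)$. In both cases, $d(u,S)\le C(T_M(n)+n)$.

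Conversely, let $M$ accept a word $w$ of length at most $n$. Let $v$ be the vector with $z=1$, $y=7^{|w|}$, and $x_i=0$ for $i\ne1$, in which $x_1$ is the non-negative integer whose binary digits, read from the least significant one, spell $\widehat w$. Then $u=(q_0,v)$ has norm at most $Cn$ and is the base of its component. By (P2), we have $t_M(w)\le d(u,S)<\infty$. Hence $T_M(n)\le\rho_S(Cn)$.
\end{proof}

\paragraph{4.3. The groups.}

\begin{proof}[Proof of Theorem \ref{Thm:main1}]
Let $\calG_M$ be the graph of groups with vertex set $Q\times\{1,2\}$, all vertex groups equal to $V$, and the following edges.
\begin{enumerate}
\item[(i)] For each rule $(q,\alpha,\omega,q')$ of $\Lambda$ and each $i\in\{1,2\}$, there is an edge from $(q,i)$ to $(q',i)$ with group $V$ and maps $\alpha$, $\omega$.
\item[(ii)] There is an edge from $(q_a,1)$ to $(q_a,2)$ with group $V$ and both maps equal to the identity.
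\item[(iii)] Any two distinct vertices are joined by an edge with group $V_0$ and both maps equal to the inclusion. For each $\mu\in\calM$, there is a loop at $(q_0,1)$ with group $V_0$ and maps $v\mapsto v$ and $v\mapsto\mu v$.
\end{enumerate}
Let $G$ be the fundamental group of $\calG_M$. It is torsion-free, since $V$ is.

By Lemma~\ref{Lem:kernel}, $\zeta$ extends to an epimorphism $G\to\ZZ/2$. Its kernel is the fundamental group of a graph of groups with one edge for each edge of type (i) or (ii), and two edges for each edge of type (iii). This graph of groups is standard of type $(d,\Pi)$. By (P1), neither $d$ nor the Betti number $b$ of the underlying graph depends on $M$. By Proposition~\ref{Prop:standard}, the kernel is isomorphic to the fixed group $B=B(d,\Pi,b)$, and $\CL_B(n)\sim n$. Condition ($\dag$) holds for $V_0$ in $B$, and hence for $V$ in $G$. Thus $\calG_M$ is admissible.

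Since all edge maps preserve $\zeta$, the conjugacy graph of $\calG_M$ is the disjoint union of two subgraphs. The subgraph on the elements of $V_0$ is linear by Lemma~\ref{Lem:linear}. The edges of type (iii) contribute nothing to the subgraph on the odd elements. That subgraph is therefore the double of $\Lambda$ along $S$, with a comparable norm. Proposition~\ref{Prop:CL} and Lemmas~\ref{Lem:double} and~\ref{Lem:Lambda} now give
$$\CL_G(n)\sim n+\rho_S(n)\sim n+T_M(n).\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:main}]
By \cite[Theorem 1.1]{SBR}, the Dehn function of a finitely presented group is equivalent, up to a linear summand, to the time function of a non-deterministic Turing machine. Coding the input alphabet by binary blocks of equal length preserves the class of $n+T_M(n)$. This proves (a).

For (b), consider a machine that, on an input of length $n$, computes an integer $k\ge0$ with $|k-\log f(n)|\le C$, counts down from $2^k$ to $0$ in binary, and accepts. The countdown takes between $2^k$ and $C2^k$ steps. Hence $n+T_M(n)\sim f(n)$.

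Part (c) follows from (b). Indeed, to find $\alpha\log n$ up to a bounded error, it suffices to know $\alpha$ within $2^{-m}$ for $m=\lfloor\log\log n\rfloor$, and this takes time $O(n)$.
\end{proof}

\begin{rem}\label{Rem:NP}
Let $H$ be a finitely generated group whose word problem is in NP. Consider a machine $M$ that, given two words, guesses a conjugating word and verifies it. Then
$$\CL_H(n)\preccurlyeq n+T_M(n)\preccurlyeq (n+\CL_H(n))^C.$$
Thus $n+\CL_H(n)$ is polynomially related to the conjugator length function of an extension of $B$ of index two.
\end{rem}

\section{Proof of Theorem \ref{Thm:main2}}\label{sec:main2}

The two implications are proved in the next two propositions. In the first one, a finite cyclic factor of the vertex group allows an edge to detect that an integer is \emph{not} divisible by a given prime. This provides the zero tests.

\begin{prop}\label{Prop:realize}
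Let $\Gamma$ be a counter system with $k$ counters, and let $\Pi=\{p_1,\ldots,p_k\}$ consist of the first $k$ primes. There is a group $G$, quasi-isometric to $\BS(2,3)$, such that $\CL_G\sim D_\Gamma$. It contains $B(1,\Pi,b)$ as a normal subgroup of finite index, where $b$ does not depend on the vectors $m$, $m'$ in the rules of $\Gamma$.
\end{prop}

\begin{proof}
Put $P=p_1\cdots p_k$ and $V=\ZZ\times\ZZ/P$, and let $\zeta(x,z)=z$. For $c\in\NN_0^k$, write $p^c=p_1^{c_1}\cdots p_k^{c_k}$. Consider the graph of groups with vertex set $Q$, all vertex groups equal to $V$, and the following edges.
\begin{enumerate}
\item[(i)] Let $(q,m,m',I,q')$ be a rule, and put $D=\prod_{i\in I}p_i$. For every residue $r$ modulo $D$ that is coprime to $D$, there is an edge from $q$ to $q'$ with group
$$L_{D,r}=\{(x,z)\in V\mid x\equiv rz\bmod D\}$$
and maps $(x,z)\mapsto(p^mx,z)$ and $(x,z)\mapsto(p^{m'}x,z)$.
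\item[(ii)] For each $p_i\in\Pi$, there are the following edges with group $V_i=\ZZ\times p_i(\ZZ/P)$. Any two distinct vertices are joined by an edge with both maps equal to the inclusion. At a fixed vertex $q_*$, for each $\mu\in\Pi\cup\{-1\}$, there is a loop with maps $(x,z)\mapsto(x,z)$ and $(x,z)\mapsto(\mu x,z)$.
\end{enumerate}
Let $G$ be the fundamental group. We have $L_{D,r}\cap\ker\zeta=D\ZZ\times\{0\}$ and $V_i\cap\ker\zeta=\ZZ\times\{0\}$. Hence Lemma~\ref{Lem:kernel} describes the kernel of $\zeta\colon G\to\ZZ/P$ by a standard graph of groups of type $(1,\Pi)$. Its underlying graph does not depend on the vectors $m$, $m'$.

By Proposition~\ref{Prop:standard}, the kernel is $B(1,\Pi,b)$, and our graph of groups is admissible. The group $B(1,\Pi,b)$ maps onto a non-abelian free group and has a distorted cyclic subgroup. By Lemma~\ref{Lem:known}(d), it is quasi-isometric to $\BS(2,3)$, and so is $G$.

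The coordinate $z$ is constant on components of the conjugacy graph. If $z$ is not a unit of $\ZZ/P$, then $\ZZ\times\{z\}\subseteq V_i$ for some $i$. The corresponding subgraph is then linear by Lemma~\ref{Lem:linear}.

Let $z$ be a unit. Then the edges of type (ii) contribute nothing. The vertices with $x=0$ form a finite union of components. For $x\ne0$, write $x=up^c$, where the integer $u$ is coprime to $P$. The element $(x,z)$ lies in one of the groups $L_{D,r}$ if and only if $x$ is coprime to $D$, that is, if and only if $c_i=0$ for all $i\in I$. Therefore, for fixed $u$ and $z$, the vertices $(q,(up^c,z))$ form a union of components isomorphic to $\Gamma$. Their norms are comparable to $\log|u|+\|(q,c)\|$, uniformly in $u$.

It follows that the diameter function of the conjugacy graph is equivalent to $D_\Gamma$. It remains to apply Proposition~\ref{Prop:CL}.
\end{proof}

\begin{prop}\label{Prop:converse}
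If a finitely generated group $G$ is quasi-isometric to $\BS(2,3)$, then $\CL_G\sim D_\Gamma$ for some counter system $\Gamma$.
\end{prop}

\begin{proof}
By Lemma~\ref{Lem:known}(e), $G$ is the fundamental group of a graph of two-ended groups. The edge groups are infinite, so they have finite index in the adjacent vertex groups.

\emph{Step 1. The graph of groups is admissible.} Let $a$ be an element of infinite order fixing $o$. For each generator $s$ of $G$, we have $s^{-1}a^ms=a^{m'}$ for some non-zero integers $m$, $m'$.

Suppose that $|m|=|m'|$ for all $s$. Then a power of $a$ generates a normal subgroup that lies in every $G_q$. The quotient acts cocompactly on $\mathcal T$ with finite stabilizers, so it is virtually free. Hence $G$ is virtually $F\times\ZZ$, contrary to Lemma~\ref{Lem:known}(d).

Thus, after inverting $s$ if necessary, $|m'|>|m|$ for some $s$. For $x=m'x_1+r$ with $|r|<|m'|$, we have $a^x=a^rs^{-1}a^{mx_1}s$. Iterating this identity gives $|a^x|\le C\log(2+|x|)$, which is ($\dag$).

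By Proposition~\ref{Prop:CL}, it now suffices to study the conjugacy graph $\calC$.

\emph{Step 2. Coordinates on $\calC$.} A two-ended group has finitely many conjugacy classes of elements of finite order. These classes form a finite union of components of $\calC$, which we discard.

All elements of infinite order in $G_q$ lie in a subgroup $G_q^+$ of index at most two that admits an epimorphism $\tau\colon G_q^+\to\ZZ$ with finite kernel. Choose $b_q$ with $\tau(b_q)=1$. Then every element of infinite order can be written uniquely as $\kappa b_q^x$, where $\kappa\in\ker\tau$ and $x\ne0$. The center of $G_q^+$ has finite index in $G_q$; fix a transversal for it.

Let $\calC'$ be the graph whose vertices are the pairs $(q,v)$ with $v\in G_q$ of infinite order. Its edges are given by the edge maps and by conjugation by the elements of these transversals. Each conjugacy class spans a complete subgraph of $\calC'$, and collapsing these subgraphs gives $\calC$. Hence $D_{\calC'}\sim D_\calC$.

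Every edge of $\calC'$ joins some $(q,v)$ to $(q',\varphi(v))$, where $\varphi$ is one of finitely many isomorphisms from a finite index subgroup $H\le G_q^+$ to a finite index subgroup of $G_{q'}^+$. On $H$, we have $\tau\varphi=\lambda\tau$ for a non-zero rational number $\lambda$ depending on $\varphi$. Choose an integer $N\ge2$ such that, for every $\varphi$, the numerator and denominator of $\lambda$ divide $N$, and
$$b_q^N\in H,\qquad \varphi(b_q^N)=b_{q'}^{\lambda N}.$$
Then whether $\kappa b_q^x$ belongs to $H$ depends only on $\kappa$ and on $x$ modulo $N$. The same is true of the element $\kappa'$ in the equality $\varphi(\kappa b_q^x)=\kappa'b_{q'}^{\lambda x}$.

Record $q$, $\kappa$, and the sign of $x$ in a state from a finite set $R$, and replace $x$ by $|x|$. Then $\calC'$ becomes a graph on $R\times\NN$ with norm comparable to $\log x$. Its edges fall into finitely many families. Each family joins $(\sigma,x)$ to $(\sigma',|\lambda|x)$ for all $x\in\NN$ in a fixed residue class modulo $N$.

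\emph{Step 3. Passing to counters.} Let $p_1,\ldots,p_k$ be the prime divisors of $N$. Write $x=up^c$ with $u$ coprime to $N$. The number $u$ is constant along edges. The subgraph $\calC'_u$ with a given value of $u$, viewed as a graph on $R\times\NN_0^k$, depends only on $u$ modulo $N$.

Choose $K\ge1$ such that $p_i^{j+K}\equiv p_i^j\bmod N$ for all $i$ and all $j\ge K$. Write $c_i=Kc_i'+r_i$ with $0\le r_i<K$, and add the vector $(r_i)$ to the state. For fixed $u$, the residue of $x$ modulo $N$ is determined by the state and by the set $I=\{i\mid c_i'=0\}$. Consequently, each family of edges of $\calC'_u$ splits into finitely many subfamilies of the following form. A subfamily passes from one given state to another and adds a given vector $\delta$ to $c'$, and it does so for all $c'$ whose set of zero coordinates is a given set $I$.

Let $m$ be the indicator vector of the complement of $I$. The subfamily applies to $c'=m$, so $m'=m+\delta$ lies in $\NN_0^k$. It is therefore exactly the set of edges of a rule with data $m$, $m'$, $I$. Thus $\calC'_u$ is a counter system, and the norm of its vertices in $\calC'$ is comparable to $\log u+c_1'+\cdots+c_k'$, uniformly in $u$.

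Let $\Gamma$ be the disjoint union of the systems $\calC'_u$ with $1\le u\le N$ coprime to $N$. Then $D_\Gamma\sim D_{\calC'}\sim\CL_G$.
\end{proof}

\section{Finite extensions of generalized Baumslag--Solitar groups}\label{sec:main3}

In this section, we show that running times of deterministic counter machines are diameter functions, and deduce Theorem~\ref{Thm:main3}.

A \emph{deterministic counter machine} has finitely many states and finitely many counters with values in $\NN_0$. Each state other than the halting state carries one instruction. It has one of two forms: ``increase a given counter by $1$ and go to $q'$'', or ``if a given counter is zero, go to $q'$; otherwise decrease it by $1$ and go to $q''$''. Let $\mathcal K$ be such a machine. We denote by $\theta_e(N)$ its running time when its first two counters initially hold $N$ and $e$, and the others are zero. If it does not halt, we put $\theta_e(N)=\infty$.

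\begin{lem}\label{Lem:machine}
For every $e\in\NN_0$, there is a counter system $\Gamma_e$ such that
$$D_{\Gamma_e}(n)\sim n+\max\{\theta_e(N)\mid N\le n,\ \theta_e(N)<\infty\}.$$
The systems $\Gamma_e$ differ only in the vectors $m'$ of their rules.
\end{lem}

\begin{proof}
We first define a counter system $\Lambda$. Add to $\mathcal K$ two states $q_0$, $q_1$ and four counters, called the \emph{source}, the \emph{record}, the \emph{fuel}, and the \emph{clock}. The \emph{idle rule} stays at $q_0$ and increases the fuel by $1$. Each of the following \emph{working rules} moves one unit from the fuel to the clock and, in addition, acts as indicated.
\begin{itemize}
\item One rule passes from $q_0$ to $q_1$. It requires all counters other than the source and the fuel to be zero, and it adds $e$ to the second counter of $\mathcal K$.
\item One rule stays at $q_1$. It moves a unit from the source to the record and increases the first counter of $\mathcal K$ by $1$.
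\item One rule passes from $q_1$ to the initial state of $\mathcal K$ and requires the source to be zero.
\item The remaining rules perform the instructions of $\mathcal K$.
\end{itemize}
Let $S$ be the set of vertices whose state is the halting state.

At most one working edge starts at any given vertex, and the fuel decreases along such edges. Therefore the working edges form a disjoint union of trees, each directed towards a unique sink. The numbers
$$t=\text{fuel}+\text{clock},\qquad N=\text{source}+\text{record}$$
are constant on each tree, and every vertex of the tree is within $t$ of the sink. No working edge ends at a vertex with state $q_0$. A vertex with state $q_0$ at which a working edge starts is determined by $t$ and $N$. Hence each tree contains at most one vertex with state $q_0$.

Thus a component of $\Lambda$ is either a single tree, or a ray of idle edges with a tree attached at each vertex. Define its \emph{base} to be the sink in the first case and the origin of the ray in the second. Every vertex $u$ is within $3\|u\|$ of its base $u_0$, so $\Lambda$ is linear.

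Every vertex of $S$ is a sink. Hence, if a component is a single tree and meets $S$, then $u_0\in S$. Suppose that a component contains a ray and meets $S$. Then all counters of $u_0$ other than the source are zero, and the source holds a number $N\le\|u\|$. The tree attached at the vertex with fuel $t$ meets $S$ if and only if $t\ge N+2+\theta_e(N)$. Therefore
$$d(u_0,S)=2\big(N+2+\theta_e(N)\big).$$
For every $N$ with $\theta_e(N)<\infty$, there is such a vertex $u_0$ of norm $N$.

The double $\Gamma_e$ of $\Lambda$ along $S$ is again a counter system. By Lemma~\ref{Lem:double}, it has the required diameter function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main3}]
Fix a universal deterministic Turing machine that simulates any given machine with a constant factor overhead in space. Recall that a counter machine can simulate it by storing the two halves of each tape as integers. While the tapes have length at most $s$, each step then costs $2^{O(s)}$ instructions; see \cite{FMR}.

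Let $\mathcal K$ be the counter machine that halts at once if $N=0$, and otherwise acts on the input $(N,e)$ as follows. It finds $j=\lfloor\log N\rfloor$ by repeated halving. It simulates the universal machine on the program $e$ and the input $j$, and stores the output $F$ in a counter. It then computes $2^F$ by repeated doubling and halts.

Apply Lemma~\ref{Lem:machine} and Proposition~\ref{Prop:realize} to $\mathcal K$. We obtain groups $G_e$ with $\CL_{G_e}\sim D_{\Gamma_e}$. All of them are finite extensions of one generalized Baumslag--Solitar group $B'=B(1,\Pi,b)$. This group is quasi-isometric to $\BS(2,3)$, and it has linear conjugator length function by Proposition~\ref{Prop:standard}.

Let $f$ be as in the theorem. Choose a program $e$ that computes integers $F(j)\ge0$ with $|F(j)-\log f(2^j)|\le C$ in space $o(F(j))$. Since $f(n)\ge n$, we have $F(j)\ge j-C$. We now estimate the three stages of $\mathcal K$.
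\begin{itemize}
\item The first stage takes $O(N)=O(2^{F(j)})$ steps.
\item The simulated computation uses space $s=o(F(j))$, including its input and output. It halts, so it has $2^{O(s)}$ steps. Hence the second stage takes $2^{o(F(j))}$ steps.
\item The last stage takes between $2^{F(j)}/C$ and $C2^{F(j)}$ steps.
\end{itemize}
Thus $\theta_e(N)$ is within a constant factor of $f(2^j)$. Since $N/2<2^j\le N$ and $f$ is non-decreasing, we obtain $\CL_{G_e}\sim D_{\Gamma_e}\sim f$.
\end{proof}

\begin{rem}
Some computability assumption on $\alpha$ is necessary for $n^\alpha$ to occur in the quasi-isometry class of $\BS(2,3)$. Suppose that $D_\Gamma(n)\sim n^\alpha$. Then geodesics between vertices of norm at most $2^j$ pass only through vertices of norm $2^{O(j)}$. By Savitch's theorem \cite{Sav}, $D_\Gamma(2^j)$ can be computed in space $O(j^2)$, and it determines $\alpha$ up to an error $O(1/j)$. Hence, by Theorems~\ref{Thm:main2} and~\ref{Thm:main3}, computability of $\alpha\ge1$ in space $O(4^m)$ is necessary, while computability in space $o(2^m)$ is sufficient.
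\end{rem}

\begin{rem}
The functions in Theorem~\ref{Thm:main2} need not be computable. Indeed, the machine $\mathcal K$ in Lemma~\ref{Lem:machine} may be chosen so that the set $\{N\mid\theta_e(N)<\infty\}$ is not recursive. Then $D_{\Gamma_e}$ has no computable upper bound.
\end{rem}

\end{document}
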